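\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,geometry,tikz}
\newtheorem{theorem}{Theorem}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\par\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\par\medskip}

\begin{document}

\begin{center}
{\large A Corridor Approach to Chaos in a Forced Duffing Equation}

\medskip
Claude. Autonomous unpublished manuscript
\end{center}

\section*{Abstract}

We give a short proof of the chaos theorem of Ai and Hastings for
\[
\varepsilon^{2}u''=u^{3}-\lambda u+\cos t .
\]
The whole symbol sequence is built into two barriers, and a single shooting
argument finds a solution between them. The kneading order and the symbolic
dynamics on five symbols come from the same construction. The proofs are
self-contained, and include a verification by hand of the range
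$\lambda\geq\lambda_{0}=3/2^{2/3}$, $0<\varepsilon\leq\frac14$.

\section{Introduction}

This paper concerns bounded solutions of the forced Duffing equation
\begin{equation}
\varepsilon^{2}u''=u^{3}-\lambda u+\cos t, \label{eq}
\end{equation}
with $\varepsilon>0$ and $\lambda\geq\lambda_{0}=3/2^{2/3}$. Equations of this
kind describe the steady states of bistable reaction-diffusion problems.
Angenent, Mallet-Paret and Peletier \cite{ampp} constructed the stable steady
states on a finite interval, for small $\varepsilon$, by means of sub- and
supersolutions. Ai and Hastings \cite{ah} treated (\ref{eq}) on an infinite
interval, for an explicit range of $\varepsilon$. They introduced a row of
special solutions, the ``spikes'' $w_{k}$, and showed that a bounded solution can
be made to cross any chosen set of non-adjacent spikes and miss all the others.
They also ordered the corresponding initial values, and refined the coding to
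five symbols. These are Theorems 12, 14 and 15 of \cite{ah}, in the numbering of
the arXiv version.

The proof in \cite{ah} is an induction which produces nested intervals of
initial values. At each step three intersection times are continued as functions
of the initial value, and cases are distinguished by the parities of two
consecutive spikes and by the orientation of the current interval. The version
with five symbols needs a further subdivision, which is explained there for a
sample sequence.

Here we dispense with the induction. From the chosen set of spikes we write down
a floor and a ceiling on all of $[0,\infty)$, placed so that any curve between
them crosses just those spikes. Some solutions leave through the floor and some
through the ceiling, so one never leaves. For five symbols we add up, with
signs, the directions of exit from several such corridors, and take a point where
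the sum jumps. Small improvements come at no cost: $\lambda=\lambda_{0}$ is
included, and half of the restrictions on consecutive symbols are dropped.

The spikes, the functions $f_{\pm}$ and $g_{\pm}$ below, and their non-tangency
property are all taken from \cite{ah}. Shooting between two barriers is the
simplest case of Wa\.{z}ewski's principle \cite{waz}, and is used with constant
barriers in \cite[Proposition 1]{ah}. Our floor and ceiling are lower and upper
solutions with corners, a classical device \cite{dh}. The signed sum is an
elementary counterpart of the degree count behind the three solutions theorem of
Amann \cite{am}, and of the inclusion-exclusion arguments for indices and degrees
of Srzednicki and W\'{o}jcik \cite{sw}, Feltrin and Zanolin \cite{fz}, and
Boscaggin, Feltrin and Zanolin \cite{bfz}. What we add is the splicing of the
curves of \cite{ah} into one corridor for each sequence, and a form of the count
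which needs no degree theory. No result of these papers is assumed.

Among later work on related problems, Ai, Chen and Hastings \cite{ach} analyze
layers and spikes for small $\varepsilon$. Boscaggin, Dambrosio and Papini
\cite{bdp} obtain chaos for piecewise constant coefficients, again for small
$\varepsilon$. Ghrist and Vandervorst \cite{gv} use a Conley index for braids to
force solutions which cross known ones in a prescribed way. We have not found a
later proof of the theorems considered here.

Section \ref{s2} contains one lemma, valid for every $\varepsilon$. The theorems
are in section \ref{s3}, whose hypothesis restricts $\varepsilon$. Section
\ref{s4} reviews what was used.

\section{Results for every $\varepsilon>0$}\label{s2}

Let $p(y)=y^{3}-\lambda y$ and $c=\sqrt{\lambda/3}$. The standing assumption
$\lambda\geq\lambda_{0}$ says that $p(c)=-2c^{3}\leq-1$. Fix any $b>0$ with
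$p(b)>1$, and let $\alpha_{0}$ be the negative root of $p(y)=-1$. Then
$-b<\alpha_{0}<-\sqrt{\lambda}<-c$. A solution of (\ref{eq}) has $u''>0$ where
$u\geq b$, and $u''<0$ where $u<\alpha_{0}$.

If $u(t)$ is a solution, so are $u(-t)$ and $-u(t-\pi)$. We write $u_{\alpha}$
for the solution with
\[
u(0)=\alpha,\qquad u'(0)=0 .
\]
It is even, and it exists on $(-\infty,\infty)$ if it stays bounded for
$t\geq0$.

\begin{lemma}\label{level}
No solution has a local minimum with value $-b$ or $c$, or a local maximum with
value $b$ or $-c$. The solution $u_{\alpha_{0}}$ decreases for $t>0$ and crosses
$-b$.
\end{lemma}

\begin{proof}
Suppose that $u'(t_{0})=0$ and $u(t_{0})\in\{-b,\alpha_{0},c\}$. Then
$\varepsilon^{2}u''(t_{0})\leq-1+\cos t_{0}\leq0$. If $u''(t_{0})=0$, then
$\cos t_{0}=1$, and differentiating (\ref{eq}) gives $u'''(t_{0})=0$ and
$\varepsilon^{2}u''''(t_{0})=-1$. In either case $u''<0$ for all $t\neq t_{0}$
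near $t_{0}$. This excludes the minima, and the maxima are excluded by symmetry.
It also shows that $u_{\alpha_{0}}$ starts by decreasing into the region
$u<\alpha_{0}$, where it is concave.
\end{proof}

\section{Results for an explicit range of $\varepsilon$}\label{s3}

\subsection{Chaos from a single shooting argument}\label{s31}

Our hypothesis is Condition 11 of \cite{ah}. It is verified for
$0<\varepsilon\leq\frac14$ in section \ref{s34}.

\begin{condition}\label{A}
For some $\bar{\alpha}\in(\alpha_{0},-c)$ and $T\in(0,\frac{\pi}{2})$, the
solution $u_{\bar{\alpha}}$ is increasing on $[0,T]$ and
$u_{\bar{\alpha}}(T)=b$.
\end{condition}

By convexity, $u_{\bar{\alpha}}>b$ and $u_{\bar{\alpha}}'>0$ for $t>T$, as long
as this solution exists. The spikes are the solution arcs
\[
w_{k}(t)=(-1)^{k}u_{\bar{\alpha}}(t-k\pi),\qquad|t-k\pi|\leq T,\quad
k=0,1,2,\dots
\]
Their domains are disjoint. An even spike hangs from the line $u=b$ down to
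$\bar{\alpha}<-c$, and an odd spike rises from $u=-b$ up to $-\bar{\alpha}>c$.
Call a set of positive integers \emph{sparse} if it contains no two consecutive
integers. It may be infinite, finite or empty.

\begin{theorem}\label{main}
Let $\lambda\geq\lambda_{0}$ and let Condition \ref{A} hold. For every sparse set
$\Sigma$ there is an $\alpha\in(\alpha_{0},\bar{\alpha})$ such that
$|u_{\alpha}|<b$ on $(-\infty,\infty)$, and the graph of $u_{\alpha}$ meets that
of $w_{k}$, $k\geq0$, if and only if $k\in\Sigma$.
\end{theorem}

\begin{proof}
On $[0,\infty)$, let $f_{+}$ equal the even spikes on their domains and $b$
elsewhere. Let $f_{-}$ equal the odd spikes on their domains and $-b$ elsewhere.
Put
\[
g_{+}=\max\{c,f_{-}\},\qquad g_{-}=\min\{-c,f_{+}\}.
\]
We call $-b,f_{-},g_{+}$ \emph{floors} and $b,f_{+},g_{-}$ \emph{ceilings}.

\begin{lemma}\label{cross}
Let $\alpha\neq\bar{\alpha}$. If $u_{\alpha}$ meets a floor (ceiling) at
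$t_{0}>0$, then it is strictly below that floor (above that ceiling) at points
arbitrarily close to $t_{0}$.
\end{lemma}

\begin{proof}
Suppose that $u_{\alpha}\geq\ell$ near $t_{0}$, with equality at $t_{0}$, where
$\ell$ is a floor. If $\ell(t_{0})$ is the least value of $\ell$, which is $-b$
or $c$, this contradicts Lemma \ref{level}. Otherwise $\ell$ coincides near
$t_{0}$ with a spike $w_{j}$, $j\geq1$. Then $u_{\alpha}$ is tangent to $w_{j}$,
and so is its continuation. That continuation has no critical point to the left
of $j\pi-T$, whereas $u_{\alpha}'(0)=0$. Ceilings are treated in the same way,
tangency to $w_{0}$ being excluded because $\alpha\neq\bar{\alpha}$.
\end{proof}

Since $\Sigma$ is sparse, the intervals $J_{k}=[(k-1)\pi,(k+1)\pi]$,
$k\in\Sigma$, have disjoint interiors. A \emph{corridor} for $\Sigma$ is a pair
of functions $(L,H)$ on $[0,\infty)$, its \emph{walls}, which equals
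$(f_{-},f_{+})$ outside these intervals and on each of them is of one of three
types:
\[
\begin{array}{c|cc}
 & k\text{ even} & k\text{ odd}\\ \hline
\text{type }0 & (f_{-},f_{+}) & (f_{-},f_{+})\\
\text{type }1 & (g_{+},b) & (-b,g_{-})\\
\text{type }* & (f_{-},b) & (-b,f_{+})
\end{array}
\]
(The present theorem uses only type 1; see Figure 1. The others are for section
\ref{s33}.) The three pairs in a column agree near the ends of $J_{k}$. So near
any point $L$ is one of the floors and $H$ is one of the ceilings. Also
$-b\leq L<H\leq b$, $L=-b$ on $[0,\frac{\pi}{2}]$, and
$H\geq H(0)=\bar{\alpha}$.

\begin{center}
\begin{tikzpicture}[xscale=1.8,yscale=0.8]
\draw[gray] (0,-2) -- (0,2);
\draw[very thick] (0,-2) -- (0.65,-2) parabola bend (1,1.5) (1.157,0.8)
 -- (2.843,0.8) parabola bend (3,1.5) (3.35,-2) -- (6.5,-2) node[right] {$L$};
\draw[very thick] (0,-1.5) parabola (0.35,2) -- (3.65,2)
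 parabola bend (4,-1.5) (4.157,-0.8) -- (5.843,-0.8)
 parabola bend (6,-1.5) (6.35,2) -- (6.5,2) node[right] {$H$};
\draw[dashed] (1.65,2) parabola bend (2,-1.5) (2.35,2);
\draw[dashed] (4.65,-2) parabola bend (5,1.5) (5.35,-2);
\node at (2.33,-1) {$w_2$}; \node at (5.33,1) {$w_5$};
\node[left] at (0,2) {$b$}; \node[left] at (0,-2) {$-b$};
\node[left] at (0,0.8) {$c$}; \node[left] at (0,-0.8) {$-c$};
\node[below] at (1,-2.15) {$\pi$};
\foreach \k in {2,...,6} {\node[below] at (\k,-2.05) {$\k\pi$};}
\end{tikzpicture}

Figure 1. Sketch of the corridor of type 1 for $\Sigma=\{2,5\}$.
\end{center}

For $\alpha\in I=[\alpha_{0},\bar{\alpha}]$ define the \emph{exit sign}
$s(\alpha)$ of a corridor to be $1$ if the first wall that $u_{\alpha}$ meets for
$t\geq0$ is $H$, $-1$ if it is $L$, and $0$ if it meets neither. Thus
$s(\alpha)=0$ means that $L<u_{\alpha}<H$ on $[0,\infty)$.

\begin{lemma}\label{sign}
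For every corridor, $s(\alpha_{0})=-1$, $s(\bar{\alpha})=1$, and the sets
$\{s=1\}$ and $\{s=-1\}$ are open in $I$.
\end{lemma}

\begin{proof}
The two values follow from Lemma \ref{level} and from $H\geq H(0)=\bar{\alpha}$.
If $s(\alpha)=1$, there is a $t_{1}$ such that
\[
u_{\alpha}>L\ \text{ on }[0,t_{1}],\qquad u_{\alpha}(t_{1})>H(t_{1}).
\]
For $\alpha<\bar{\alpha}$ this is Lemma \ref{cross}, applied at the first contact
with $H$. For $\alpha=\bar{\alpha}$ take $t_{1}$ slightly larger than $T$. These
inequalities persist for nearby $\alpha$, and they imply that $s=1$. The case
$s(\alpha)=-1$ follows from Lemma \ref{cross} in the same way.
\end{proof}

Now take type 1 for every $k\in\Sigma$. Since $I$ is connected, $s(\alpha)=0$ for
some $\alpha\in(\alpha_{0},\bar{\alpha})$. If $k\notin\Sigma$, then on the domain
of $w_{k}$ we have $H\leq w_{k}$ ($k$ even) or $L\geq w_{k}$ ($k$ odd), so
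$u_{\alpha}$ misses $w_{k}$. If $k\in\Sigma$, then
$(-1)^{k}u_{\alpha}(k\pi)>c>\bar{\alpha}$. Hence $(-1)^{k}(u_{\alpha}-w_{k})$ is
positive at $k\pi$ and negative at $k\pi\pm T$, and $u_{\alpha}$ crosses $w_{k}$.
This proves Theorem \ref{main}.
\end{proof}

\subsection{The ``kneading'' order}\label{s32}

Let $s_{\Sigma}$ be the exit sign of the corridor just used. Its zeros form a
compact set, and we let $\alpha(\Sigma)$ be the least of them.

\begin{theorem}\label{knead}
Under the hypotheses of Theorem \ref{main}, let $\Sigma_{1}\neq\Sigma_{2}$ be
sparse sets, and let $m$ be the least integer which lies in just one of them. If
$m$ is even and in $\Sigma_{1}$, or odd and in $\Sigma_{2}$, then
$\alpha(\Sigma_{1})>\alpha(\Sigma_{2})$.
\end{theorem}

The remaining cases follow by exchanging the two sets. This is the order which
\cite[Theorem 14]{ah} gives for the initial values selected there.

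\medskip
\begin{proof}
The corridors $(L_{1},H_{1})$ and $(L_{2},H_{2})$ agree on $[0,(m-1)\pi]$, and
$m-1$ is in neither set. From the table, $L_{2}\leq L_{1}$ on $[0,m\pi]$ and
$H_{2}(m\pi)<L_{1}(m\pi)$. So a solution which stays in the first corridor leaves
the second through $H_{2}$. Thus $s_{\Sigma_{2}}(\alpha(\Sigma_{1}))=1$, and by
Lemma \ref{sign}, $s_{\Sigma_{2}}$ has a zero in
$(\alpha_{0},\alpha(\Sigma_{1}))$.
\end{proof}

\subsection{Symbolic dynamics on five symbols}\label{s33}

A solution which crosses an even spike may either stay above $g_{+}$ or dip below
it, and likewise for an odd spike and $g_{-}$. These choices can also be
prescribed.

\begin{theorem}\label{five}
Under the hypotheses of Theorem \ref{main}, let $(\omega_{n})_{n\geq1}$ be a
sequence in $\{1,2,3,4,5\}$ such that $\omega_{n}\geq4$ implies
$\omega_{n+1}\geq3$. Then there is an $\alpha\in(\alpha_{0},\bar{\alpha})$ such
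that $u=u_{\alpha}$ satisfies $|u|<b$ on $(-\infty,\infty)$ and, for each $n$:

(i) If $\omega_{n}\leq2$, then $u$ meets $w_{2n-1}$ exactly twice and misses
$w_{2n}$. If $\omega_{n}=1$, then $u<g_{-}$ on $J_{2n-1}$. If $\omega_{n}=2$,
then $u>g_{-}$ at some interior point of $J_{2n-1}$.

(ii) If $\omega_{n}=3$, then $u$ misses both $w_{2n-1}$ and $w_{2n}$.

(iii) If $\omega_{n}\geq4$, then $u$ misses $w_{2n-1}$ and meets $w_{2n}$ exactly
twice. If $\omega_{n}=5$, then $u>g_{+}$ on $J_{2n}$. If $\omega_{n}=4$, then
$u<g_{+}$ at some interior point of $J_{2n}$.
\end{theorem}

Theorem 15 of \cite{ah} assumes in addition that $\omega_{n}\leq2$ implies
$\omega_{n+1}\leq3$.

\medskip
\begin{proof}
Let
\[
\Sigma=\{2n-1:\omega_{n}\leq2\}\cup\{2n:\omega_{n}\geq4\},\qquad
D=\{2n-1:\omega_{n}=2\}\cup\{2n:\omega_{n}=4\}.
\]
The hypothesis says that $\Sigma$ is sparse. We say that $u_{\alpha}$ \emph{fits}
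a type at $k$ if it exists and lies strictly between the walls of that type
throughout $J_{k}$. This is an open condition on $\alpha$. A solution which fits
$0$ or $1$ also fits $*$. None fits both $0$ and $1$, because these require
$(-1)^{k}u(k\pi)<\bar{\alpha}$ and $(-1)^{k}u(k\pi)>c$ respectively.

Let $W$ be the corridor with type $*$ for $k\in D$ and type 1 for
$k\in\Sigma\setminus D$. Let $K$ be the compact set of zeros of its exit sign.

\begin{lemma}\label{sum}
There is an $\alpha\in K$ such that, at every $k\in D$, $u_{\alpha}$ fits neither
$0$ nor $1$.
\end{lemma}

\begin{proof}
Each $k\in D$ imposes a closed condition on $\alpha\in K$. By compactness it is
enough to satisfy these conditions for $k$ in a finite set $E\subset D$. For
$\theta\in\{0,1,*\}^{E}$, let $s_{\theta}$ be the exit sign of the corridor
obtained from $W$ by using type $\theta_{k}$ at each $k\in E$. Let $N(\theta)$ be
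the number of stars in $\theta$, and set
\[
S=\sum_{\theta}(-1)^{N(\theta)}s_{\theta}.
\]
The coefficients add up to $(1+1-1)^{|E|}=1$, so $S(\alpha_{0})=-1$ and
$S(\bar{\alpha})=1$. Being integer valued, $S$ is discontinuous at some
$\alpha\in I$. By Lemma \ref{sign}, some $s_{\theta}$ vanishes at $\alpha$. All
these corridors lie within $W$, so $\alpha\in K$.

Suppose that $u_{\alpha}$ fits type $i\in\{0,1\}$ at some $k\in E$. Then for
$\beta$ near $\alpha$, $u_{\beta}$ fits both $i$ and $*$ at $k$. Changing
$\theta_{k}$ from $i$ to $*$ therefore preserves $s_{\theta}(\beta)$ and reverses
its coefficient, so these terms of $S(\beta)$ cancel in pairs. The remaining
terms have $\theta_{k}=1-i$, a type which $u_{\alpha}$ does not fit. They are
nonzero at $\alpha$, and hence constant near $\alpha$. Thus $S$ is constant near
$\alpha$, a contradiction.
\end{proof}

Let $u=u_{\alpha}$ with this $\alpha$. As at the end of the proof of Theorem
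\ref{main}, $u$ misses $w_{k}$ for $k\notin\Sigma$, while for
$k\in\Sigma\setminus D$ it fits type 1 and meets $w_{k}$. Let $k\in D$ be even,
the odd case being symmetric. Then $f_{-}<u<b$ on $J_{k}$. Since $u$ does not fit
$0$, we have $u\geq w_{k}$ somewhere, and so $u$ meets $w_{k}$. Since $u$ does
not fit $1$, we have $u\leq g_{+}$ at some point of $J_{k}$. This is not an
endpoint, because $g_{+}=f_{-}$ there. By Lemma \ref{cross}, $u<g_{+}$ at an
interior point.

It remains to count the intersections. For this we slide the spike, in the manner
of \cite{bn}.

\begin{lemma}\label{two}
A solution with $|u|<b$ on $(-\infty,\infty)$ which meets a spike does so exactly
twice.
\end{lemma}

\begin{proof}
By symmetry we may take the spike to be $w=w_{0}$, on $[-T,T]$. The zeros of
$u-w$ are simple, and $u-w<0$ at $\pm T$. So it suffices to show that each
component of $\{u>w\}$ contains $0$. If one does not, then after reversing $t$ if
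necessary it is an interval $(t_{1},t_{2})\subset(0,T)$. No solution is constant
on an interval, so the restriction of $w$ to $[0,T]$ has a continuous inverse
$w^{-1}$. The function $w^{-1}(u(t))-t$ vanishes at $t_{1}$ and $t_{2}$ and is
positive between them. Let its maximum $h>0$ be taken at $t_{*}$. Then
$t_{*}+h<T$, and $u(t)\leq w(t+h)$ near $t_{*}$, with equality at $t_{*}$. Hence
\[
0\geq\varepsilon^{2}\bigl(u''(t_{*})-w''(t_{*}+h)\bigr)
=\cos t_{*}-\cos(t_{*}+h)>0,
\]
which is impossible.
\end{proof}

This completes the proof of Theorem \ref{five}.
\end{proof}

\subsection{Verification of Condition \ref{A} for
$0<\varepsilon\leq\frac14$}\label{s34}

We start from the initial value and the energy inequality of
\cite[Lemma 18]{ah}. There the uniform range of $\varepsilon$ is reached with the
help of computer algebra. The inequality of the arithmetic and geometric means
turns out to be enough.

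\begin{lemma}\label{range}
If $\lambda\geq\lambda_{0}$ and $0<\varepsilon\leq\frac14$, then Condition
\ref{A} holds with $\bar{\alpha}=-\sqrt{\lambda}$ and
$b=\sqrt{\lambda}+\frac{1}{2\lambda}$.
\end{lemma}

\begin{proof}
Put $r=\sqrt{\lambda}>1$. This $b$ is allowed, since
$p(b)=b(b+r)/(2r^{2})>1$. Let $u=u_{-r}$, so that $\varepsilon^{2}u''(0)=1$. Let
$T$ be the largest number in $(0,\frac{\pi}{3}]$ such that $u'>0$ and $u<b$ on
$(0,T)$. There $\cos t\geq\frac12$. Multiplying (\ref{eq}) by $2u'$ and
integrating, we get
\[
\varepsilon^{2}(u')^{2}\geq Q(u)\ \text{ on }[0,T],\qquad
Q(y)=\tfrac12(r^{2}-y^{2})^{2}+y+r .
\]
Hence $u'(T)>0$ and $T\leq\varepsilon\int_{-r}^{b}Q^{-1/2}\,dy$. For $|y|\leq r$
put $x=r-|y|$. Then $r^{2}-y^{2}\geq rx$, and so
\begin{align*}
Q&\geq\tfrac12(r^{2}x^{2}+x+x)\geq\tfrac32\,r^{2/3}x^{4/3}
&&\text{for }-r\leq y\leq0,\\
Q&\geq\tfrac12(r^{2}x^{2}+r+r)\geq\tfrac32\,r^{4/3}x^{2/3}
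&&\text{for }0\leq y\leq r .
\end{align*}
These two intervals contribute at most $\sqrt6$ and $\sqrt6/2$ to the integral.
On $[r,b]$, which has length less than $\frac12$, we have $Q\geq2$. Therefore
\[
T\leq\frac14\Bigl(\frac{3\sqrt6}{2}+\frac{\sqrt2}{4}\Bigr)
<\frac{4.1}{4}<\frac{\pi}{3}.
\]
Since $u'(T)>0$, the maximality of $T$ gives $u(T)=b$.
\end{proof}

\begin{remark}
Integrating the first bound on each of the two lines exactly gives
\[
\int_{-r}^{b}Q^{-1/2}\,dy\leq
\frac{3\sqrt2}{r}\,\sinh^{-1}\frac{r^{3/2}}{\sqrt2}+\frac{\sqrt2}{4r^{2}},
\]
which tends to $0$ as $r\to\infty$. So for any fixed $\varepsilon>0$, Condition
\ref{A} holds when $\lambda$ is large enough.
\end{remark}

\section{Conclusion}\label{s4}

\subsection{Where was the cosine used?}

Its symmetries produce all the spikes from one, and extend the solutions to
negative $t$. Its size, and its behavior at its extrema, enter in Lemma
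\ref{level}. Once the spikes and that lemma are available, the shooting arguments
use only uniqueness and continuous dependence for the initial value problem. The
monotonicity of the cosine on $(0,\frac{\pi}{2})$ is needed only for the exact
count in Lemma \ref{two}, and the bound $\cos t\geq\frac12$ only in section
\ref{s34}.

\subsection{Summary}

In section \ref{s31} the chaos theorem is reduced to the fact that an exit sign
cannot pass from $-1$ to $1$ without vanishing. In \ref{s32} the kneading order
is obtained by comparing two corridors. In \ref{s33} the five symbols are obtained
from a signed sum of exit signs. By \ref{s34}, all three theorems hold for
$\lambda\geq\lambda_{0}$ and $0<\varepsilon\leq\frac14$. Like the corresponding
theorems of \cite{ah}, they do not assert that a sequence determines its solution
uniquely. The results of \cite{ah} on layers, stability and bifurcation as
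$\varepsilon\to0$ are a separate matter, and are not treated here.

\end{document}
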